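# Rigidity of polygon spaces in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farber and Fromm proved that the mod 2 cohomology ring of the space $E_d(\ell)$ of polygons in $\mathbb R^d$ determines the chamber of $\ell$, provided $d\ge3$ and $\ell$ is generic. We remove both hypotheses, prove the same with integer coefficients, and determine exactly which coefficient fields work. In particular, Walker's conjecture for planar polygons holds over every field and for every length vector. We also prove that for generic $\ell$ and $n\ge d+2$ the homeomorphism type of $E_d(\ell)/SO(d)$ determines the chamber, which answers a question of Schütz.

## 1. Introduction

Fix $n\ge3$ and $d\ge2$, and write $[n]=\{1,\dots,n\}$. For $\ell=(l_1,\dots,l_n)\in\mathbb R^n_{>0}$ put
$$E_d(\ell)=\Big\{u\in(S^{d-1})^n:\sum l_iu_i=0\Big\},\qquad M_d(\ell)=E_d(\ell)/SO(d).$$
A set $J\subset[n]$ is *short*, *median* or *long* if $\sum_{J}l_i-\sum_{[n]\setminus J}l_i$ is negative, zero or positive. The vector $\ell$ is *generic* if no set is median, and *ordered* if $l_1\le\dots\le l_n$. Two vectors lie in the same *stratum* if they have the same short, median and long sets. Generic strata are called *chambers*. We write $\ell\sim\ell'$ if $\ell$ and some permutation of $\ell'$ lie in the same stratum.

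### Previous results

* **The spaces $E_d(\ell)$.** Farber and Fromm [FF] proved that for $d\ge3$ and generic $\ell$, the ring $H^*(E_d(\ell);\mathbb Z_2)$ determines $\ell$ up to $\sim$. See also Fromm's thesis [Fr]. At the end of [FF, §5] they conjecture the non-generic version for $d\ge3$ and suggest an approach.
* **Planar polygons.** Walker conjectured that $H^*(M_2(\ell);\mathbb Z)$ determines a generic $\ell$ up to $\sim$. Farber, Hausmann and Schütz [FHS1] proved this for *normal* vectors, generic or not. An ordered vector is normal if $\{n-3,n-2,n-1\}$ is not long. For general non-generic vectors they need the action of reflection on cohomology as extra data. Schütz [S1] settled the remaining generic cases. Whether $\mathbb Z_2$ coefficients suffice is left open in the introduction of [FHS2].
* **Moduli spaces for $d\ge3$.** For generic $\ell$ and $n\ne4$, the cohomology ring of $M_3(\ell)$ determines $\ell$ up to $\sim$ [FHS1, Theorem 3]. For $d\ge4$, Schütz [S2, S3] proved that the homeomorphism type of $M_d(\ell)$ distinguishes generic *$d$-regular* vectors. An ordered vector is $d$-regular if $\{n-d+1,\dots,n-1\}$ is not long. He asks in [S3, §1] whether this hypothesis is needed when $n\ge d+2$.

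### New results

**Theorem A.** *Let $d\ge2$ and let $\ell,\ell'\in\mathbb R^n_{>0}$ be arbitrary. Let $\Bbbk$ be $\mathbb Z$, or a field of characteristic 2, or, if $d$ is even, any field. The following are equivalent.*

(a) *$\ell\sim\ell'$.*

(b) *Some $O(d)$-equivariant diffeomorphism of $(S^{d-1})^n$ maps $E_d(\ell)$ onto $E_d(\ell')$.*

(c) *$E_d(\ell)$ and $E_d(\ell')$ are homotopy equivalent.*

(d) *$H^*(E_d(\ell);\Bbbk)\cong H^*(E_d(\ell');\Bbbk)$ as graded $\Bbbk$-algebras.*

*The condition on the field is sharp. If $d$ is odd and $\Bbbk$ is a field of characteristic $\neq2$, then (d)$\Rightarrow$(a) fails for every $n\ge4$, even for generic vectors.*

Since $E_2(\ell)\cong S^1\times M_2(\ell)$, the Künneth formula gives the following.

**Corollary.** *Let $\Bbbk$ be $\mathbb Z$ or any field. For arbitrary $\ell,\ell'$, the graded algebras $H^*(M_2(\ell);\Bbbk)$ and $H^*(M_2(\ell');\Bbbk)$ are isomorphic if and only if $\ell\sim\ell'$.*

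**Theorem B.** *Let $d\ge2$ and $n\ge d+2$, and let $\ell,\ell'$ be generic. Then $M_d(\ell)$ and $M_d(\ell')$ are homeomorphic if and only if $\ell\sim\ell'$.*

Theorem A contains the conjecture of [FF]. The Corollary answers the question of [FHS2] and removes genericity from [S1]. Theorem B, which is new for $d\ge4$, answers the question of [S3]. Its range is optimal for $d\ge3$: by results of Schoenberg (see [S3, §1]), the non-empty generic spaces $M_d(\ell)$ are spheres for $n=d+1$ and discs for $n\le d$.

Theorem A is proved in §§2–7 and Theorem B in §8. The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are clear. Permuting the sides is an equivariant diffeomorphism, so **all length vectors are assumed ordered**. We write
$$m=d-1,\qquad W=(S^m)^n,\qquad \Phi(u)=\sum l_iu_i,\qquad a=n-2,\qquad b=n-1.$$
We omit braces in expressions such as $K\cup n$.

## 2. Proof of (a)$\Rightarrow$(b)

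The analogue for moduli spaces is due to Hausmann and Rodriguez [HR]. We give a direct argument.

The vectors $\ell^s=(1-s)\ell+s\ell'$, $0\le s\le 1$, lie in one stratum. Let $\Phi_s$ be the corresponding maps and let $Z=\{(u,s):\Phi_s(u)=0\}$. It suffices to find an invariant time-dependent vector field $\xi$ on $W$ such that
$$d\Phi_s(\xi)+\partial_s\Phi_s=0\tag{1}$$
near $Z$, since its flow then carries $E_d(\ell)$ onto $E_d(\ell')$. Equation (1) is affine in $\xi$ and equivariant. By partitions of unity and averaging over $O(d)$, it is enough to solve it near each point of $Z$.

At a non-collinear point $d\Phi_s$ is onto, so a local solution exists.

Consider a collinear point $u_i=\kappa_ie$, where $\kappa_i=\pm1$. Near it put $v_i=\kappa_iu_i$, $\alpha_i=\kappa_il_i^s$ and $c_i=\langle v_i,v_n\rangle$. Then $\Phi_s=\sum\alpha_iv_i$, and $c_i$ is close to 1. The set $\{i:\kappa_i=1\}$ is median for all $s$, so $\sum\dot\alpha_i=0$. For $i<n$, give $v_i$ the velocity
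$$\xi_i=\frac{\dot\alpha_i}{\alpha_i}\cdot\frac{v_n-c_iv_i}{1+c_i}\in v_i^\perp.$$
The vector $G=\sum_{i\le n}\dot\alpha_iv_i+\sum_{i<n}\alpha_i\xi_i$ satisfies
$$\langle G,v_n\rangle=\sum\dot\alpha_ic_i+\sum\dot\alpha_i(1-c_i)=0.$$
So we may give $v_n$ the velocity $-G/\alpha_n$, and this solves (1). ∎

## 3. Shifted complexes

A *shifted complex* on $\{0,\dots,q\}$ is a family $\Sigma$ of subsets, possibly the empty family, that is closed under two operations: passing to a subset, and replacing an element by a smaller one not already present. Let $\Bbbk[\Sigma]$ be the exterior algebra on $z_0,\dots,z_q$ modulo the monomials $z_K=\prod_{j\in K}z_j$ with $K\notin\Sigma$. All generators have the same positive degree.

Rigidity of such rings is due to Gubeladze [G]. For shifted complexes there is an explicit criterion, proved by a leading-term argument in the spirit of Kalai's algebraic shifting.

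**Lemma 1.** *Let $\Bbbk$ be a field, $\Sigma$ a shifted complex, and $V\subset\Bbbk[\Sigma]$ the span of the generators. A non-empty set $K=\{k_1<\dots<k_r\}$ lies outside $\Sigma$ if and only if there are subspaces $F_i\subset V$ with $\operatorname{codim}F_i\le k_i$ and $F_1\cdots F_r=0$. Hence the graded algebra $\Bbbk[\Sigma]$ determines $\Sigma$.*

*Proof.* If $K\notin\Sigma$, take $F_i=\operatorname{span}\{z_j:j\ge k_i\}$. Given distinct $j_i\ge k_i$, the $s$-th smallest of them is at least $k_s$. So $\{j_1,\dots,j_r\}\notin\Sigma$, and the product vanishes.

Now let $K\in\Sigma$ and $\operatorname{codim}F_i\le k_i$. Let $P_i$ be the set of vertices $j$ of $\Sigma$ such that $F_i$ contains an element $z_j+\sum_{h>j}c_hz_h$. It omits at most $k_i$ vertices, and $0,\dots,k_r$ are all vertices. Hence
$$|P_i\cap\{0,\dots,k_s\}|\ge k_s+1-k_i\ge s-i+1\qquad(s\ge i).\tag{2}$$
Choose $j_r,j_{r-1},\dots,j_1$ in this order, taking $j_i$ to be the least element of $P_i$ not yet chosen. This is possible by (2) with $s=r$.

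We claim that at least $s$ of the chosen elements are $\le k_s$. This is clear if $j_1,\dots,j_s\le k_s$. Otherwise let $i\le s$ be least with $j_i>k_s$. Then all elements counted in (2) were chosen before $j_i$. Together with $j_1,\dots,j_{i-1}$, they prove the claim.

By shiftedness, $J=\{j_1,\dots,j_r\}\in\Sigma$. The product of the corresponding elements of the $F_i$ equals $\pm z_J$ plus monomials of larger index sum. It is therefore non-zero. ∎

Put $\Omega=\{0,1,\dots,n-1\}$ and define
$$\Gamma=\{K\subset\Omega:(K\setminus0)\cup n\text{ is short}\},\qquad \Gamma^+=\{K\subset\Omega:(K\setminus0)\cup n\text{ is not long}\}.$$
These are shifted complexes. They record which sets containing $n$ are short, median or long. By taking complements, **the pair $(\Gamma,\Gamma^+)$ determines the stratum of $\ell$**. We also put
$$\mathcal L=\{L\subset\Omega:L\setminus0\text{ is long}\}=\{L\subset\Omega:\Omega\setminus L\in\Gamma\}.$$

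## 4. The cohomology of $E_d(\ell)$

Write $E=E_d(\ell)$. For non-empty $J\subset[n]$, let $W_J\subset W$ be the submanifold on which all $u_j$ with $j\in J$ coincide. Let $V_J\subset W_J$ be the submanifold on which their common value is a fixed base point.

The following lemma uses the method of [FS] and [FF, §4]. We include the proof because we need all $d\ge2$ and all coefficients.

**Lemma 2.** *The classes $[W_J]$ and $[V_J]$, for $J$ long, form a basis of $H_*(W\setminus E;\mathbb Z)$.*

*Proof.* The function $f=-|\Phi|^2:W\setminus E\to(-\infty,0)$ is proper and bounded below. At a critical point every $u_i$ is parallel to $\Phi(u)$. So the critical set consists of the spheres
$$P_J=\{(\kappa_1e,\dots,\kappa_ne):e\in S^m\},\qquad J\text{ long},$$
where $\kappa_i=1$ on $J$ and $\kappa_i=-1$ elsewhere.

Put $\alpha_i=\kappa_il_i$ and $\lambda=\sum\alpha_i>0$. In the coordinates $u_i=\kappa_i(\sqrt{1-|t_i|^2}\,e+t_i)$, with $t_i\perp e$, we have
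$$f=-\lambda^2+\lambda\sum\alpha_i|t_i|^2-\Big|\sum\alpha_it_i\Big|^2+O(|t|^4).$$
The form $\sum\alpha_i|t_i|^2$ is non-degenerate of index $m(n-|J|)$. It is positive on the diagonal, which is the tangent space of $P_J$, and the orthogonal complement of the diagonal is $\{\sum\alpha_it_i=0\}$. Thus $P_J$ is a non-degenerate critical manifold of index $m(n-|J|)=\dim W_J-\dim P_J$.

On $W_J$ we have $|\Phi|\ge\lambda$, with equality exactly on $P_J$. This maximum of $f|_{W_J}$ is non-degenerate, by the same computation with the sides in $J$ merged. So the orientable normal bundle of $P_J$ in $W_J$ serves as the negative bundle of $P_J$.

By the Thom isomorphism, the relative homology across a critical level has as a basis the images of the classes $[W_J],[V_J]$ belonging to that level. These are absolute classes, so all connecting maps vanish. Induction over the levels finishes the proof. ∎

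Let $\varepsilon=(-1)^m$. We treat two cases together.

* **Case I:** $\Bbbk$ is a field in which $1+\varepsilon=0$. That is, $d$ is even or $\operatorname{char}\Bbbk=2$.
* **Case II:** $\Bbbk=\mathbb Z$ and $d$ is odd.

Put $H=H^*(E;\Bbbk)$ and $\Lambda=H^*(W;\Bbbk)$, and let $A\subset H$ be the image of $\Lambda$. Let $x_i\in\Lambda^m$ be the class of the $i$-th factor, and set
$$z_0=x_n,\qquad z_j=x_j+\varepsilon x_n\quad(1\le j<n).$$
The monomials $z_K$, $K\subset\Omega$, form a basis of $\Lambda$. We have $z_0^2=0$ and $z_j^2=(1+\varepsilon)z_0z_j$. Let $I$ be the ideal spanned by the $z_K$ with $K\notin\Gamma^+$. In Case II, write $\sigma_r(L)$ for the $r$-th elementary symmetric polynomial in the $z_j$, $j\in L$.

**Proposition 3.** *There is a $\Lambda$-module $Y$ with $\Bbbk$-basis $\{\bar w_L\}_{L\in\mathcal L}$, where $\deg\bar w_L=(|L|-1)m-1$, and a degree-preserving map $\pi:H\to Y$. The map $\pi$ is $\Lambda$-linear up to sign and has kernel $A$. Moreover:*

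1. *If $p\in L$, then $z_p\bar w_L=0$.*
2. *Suppose we are in Case I, or $0\in L$. Then $\bar w_L=\pi(y_L)$ for some $y_L\in H$, and $z_p\bar w_L=\pm\bar w_{L\cup p}$ for $p\notin L$.*
3. *In Case I, $A=\Bbbk[\Gamma^+]$ and $\dim H=|\Gamma^+|+|\Gamma|$.*
4. *In Case II, $A$ is the quotient of $\Lambda/I$ by the additive span of the elements $2z_0\sigma_{|L|-2}(L)$, for long $L\subset[n-1]$. Also $\chi(E)=|\Gamma^+|-|\Gamma|$.*

*Proof.* The real algebraic pair $(W,E)$ is triangulable. Duality therefore gives $T:=H^*(W,E)\cong H_{nm-*}(W\setminus E)$. Let $w_J\in T^{(|J|-1)m}$ be dual to $[W_J]$. By Lemma 2, $T$ has a basis consisting of the $w_J$ and $x_jw_J$, where $J$ is long and one $j\in J$ is chosen for each $J$.

The diagonal of $S^m\times S^m$ is dual to $\pm(x\times1+\varepsilon\,1\times x)$. The projection formula for $W_J\subset W\setminus E$ thus gives
$$x_iw_J=x_jw_J,\qquad (x_p+\varepsilon x_j)w_J=\pm w_{J\cup p}\qquad(i,j\in J,\ p\notin J).\tag{3}$$
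Likewise, the natural map $\rho:T\to\Lambda$ satisfies
$$\rho(w_J)=\pm\prod_{p\in J\setminus j}(x_p+\varepsilon x_j)\qquad(j\in J).\tag{4}$$

Let $T_1$ be the span of the $w_J$ and $z_0w_J$ with $n\in J$. It is a submodule by (3), and $\rho$ maps it isomorphically onto $I$ by (4). Let $Y=T/T_1$, with degrees lowered by one, and let $\pi$ be induced by the coboundary $H\to T$. Since $T_1\cap\ker\rho=0$, the kernel of $\pi$ is $A$. The class of $w\in T$ lies in the image of $\pi$ exactly when $\rho(w)\in I$.

Let $L\subset[n-1]$ be long and let $j\in L$. Taking $p=n$ in (3) gives $z_jw_L=\pm w_{L\cup n}\in T_1$. Hence $x_jw_L\equiv-\varepsilon z_0w_L$ modulo $T_1$. So the classes $\bar w_L$ of $w_L$, together with $\bar w_{L\cup0}:=z_0\bar w_L$, form a basis of $Y$, and statement 1 holds. The product formula in statement 2 follows from (3) and the identity
$$x_p+\varepsilon x_j=z_p+\varepsilon z_j-(1+\varepsilon)z_0.$$

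Since $l_n$ is maximal, each set $(L\setminus i)\cup n$ with $i\in L$ is long. Thus $z_{L\setminus i}\in I$. In Case I, (4) becomes
$$\rho(w_L)=\pm\prod_{p\in L\setminus j}(z_p-z_j)=\sum_{i\in L}\pm z_{L\setminus i}\in I.\tag{5}$$
In Case II, (4) is $\pm\sum_{i\in L}x_{L\setminus i}$. Substituting $x_i=z_i-z_0$ gives
$$\rho(w_L)=\pm\big(\sigma_{|L|-1}(L)-2z_0\sigma_{|L|-2}(L)\big),\qquad \sigma_{|L|-1}(L)\in I.$$
In both cases $\rho(z_0w_L)\in I$. This proves the existence of the $y_L$ and the descriptions of $A=\Lambda/\rho(T)$.

In Case I, $\pi$ is onto and $|\mathcal L|=|\Gamma|$, which gives $\dim H$. In Case II, $\chi(E)=\operatorname{rank}\Lambda-\operatorname{rank}T=|\Gamma^+|-|\Gamma|$. ∎

Put $D=(n-1)m-1$. Define the graded ideal $R\subset H$ by
$$R^j=\{x\in H^j:xH^{D-j}=0\}.$$
This is the Poincaré duality defect of [FHS1].

**Lemma 4.** *Suppose that $\{n\}$ is short and $A^D=0$. Then $H^D$ is free on $y_\Omega$, and the following hold.*

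1. *If $K\notin\Gamma$, then $z_K\in R$.*
2. *Let $K\in\Gamma$, with $0\notin K$ in Case II. For $|K'|=|K|$, the product $z_{K'}y_{\Omega\setminus K}$ is $\pm y_\Omega$ if $K'=K$, and is $0$ otherwise.*
3. *In Case I, any $x\in H^j$ with $xA^{D-j}=0$ lies in $A$. The ideal $R$ has basis $\{z_K:K\in\Gamma^+\setminus\Gamma\}$, so $A/R=\Bbbk[\Gamma]$.*

*Proof.* The map $\pi$ is an isomorphism in degree $D$. A set $K\notin\Gamma$ meets every member of $\mathcal L$, so $z_KY=0$. This gives statement 1. Statement 2 follows from Proposition 3(1) and (2).

For statement 3, write $x=x_0+\sum c_Ly_L$ with $x_0\in A$. Then $z_{\Omega\setminus L}\,x=\pm c_Ly_\Omega$, so all $c_L$ vanish. In particular $R\subset A$, and statements 1 and 2 identify $R$. ∎

## 5. Field coefficients

We show that in Case I the graded algebra $H$ determines the stratum of $\ell$.

By Proposition 3, $\dim H$ is $0$, $2$ or at least $4$ according as $\{n\}$ is long, median or short. Each of the first two conditions defines a single stratum. So assume that $\{n\}$ is short.

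If $d\ge3$, then $A=\bigoplus_jH^{jm}$ and $A^D=0$. Thus $H$ determines $A=\Bbbk[\Gamma^+]$ and $A/R=\Bbbk[\Gamma]$, and Lemma 1 finishes the proof. This follows the route suggested in [FF].

For the rest of this section, $d=2$ and $D=n-2$. The grading no longer singles out $A$. We recover $\Gamma^+$ and $\Gamma$ instead from the indecomposable summands of an intrinsic ideal.

### Step 1. The case where $\{a,b\}$ is not short

By shiftedness, $A^D\ne0$ if and only if $\{0,\dots,n-3\}\in\Gamma^+$, that is, if and only if $\{a,b\}$ is not short. Since $\dim H^D=1+\dim A^D$, the algebra $H$ detects this case.

In this case, every set properly containing one of the pairs $\{a,b\},\{a,n\},\{b,n\}$ is long. The pairs are listed in order of non-decreasing weight. So the stratum is determined by the number $\mu\in\{0,1,2,3\}$ of them that are median.

By Proposition 3, $\dim H^0>1$ exactly when $\mu=0$. If $\mu\ge1$, then $|\Gamma|=2(2^{n-3}-1)$ and $|\Gamma^+|=2(2^{n-3}+\mu-1)$, so $\dim H$ determines $\mu$.

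From now on $\{a,b\}$ is short, so Lemma 4 applies. Let $\mathcal T$ be the family of long three-element subsets of $[n-1]$. Then
$$V:=H^1=A^1\oplus\operatorname{span}\{y_L:L\in\mathcal T\}.$$

### Step 2. A good choice of the classes $y_L$

**Claim.** *For $L\in\mathcal T$, we can choose $y_L$ so that $z_jy_L=0$ for all $j\in L$.*

Let
$$G=W_L\cup\bigcup_{i\in L}W_{(L\setminus i)\cup n}\subset W\setminus E.$$
By (5), a class $[W_L]+\sum_i\pm[W_{(L\setminus i)\cup n}]\in H_{n-2}(G)$ maps to zero in $H_{n-2}(W)$. Its dual in $H^2(W,W\setminus G)$ is therefore the coboundary of some $y\in H^1(W\setminus G)$. By naturality of duality, $\pi(y|_E)=\bar w_L$.

Use the coordinates $u_n,u_1/u_n,\dots,u_{n-1}/u_n$ on the torus $W$. They represent $z_0,\dots,z_{n-1}$. In these coordinates,
$$W\setminus G=X\times(S^1)^{\Omega\setminus L},\qquad X=(S^1)^L\setminus B,$$
where $B$ is the union of the three coordinate circles and the diagonal circle. The space $X$ is connected. After subtracting a combination of the $z_p$ with $p\notin L$, we may therefore assume that $y$ comes from $H^1(X)$.

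Now $B$ is connected and $H_1(B)\to H_1((S^1)^L)$ is onto. Hence
$$H^2(X)\cong H_1((S^1)^L,B)=0.$$
The classes $z_j$ with $j\in L$ also come from $X$, so $z_jy=0$. Taking $y_L=y|_E$ proves the claim.

### Step 3. An intrinsic ideal

Let $V^i$ be the span of the $i$-fold products of elements of $V$, with $V^0=\Bbbk$. Define the ideal $N\subset H$ by
$$N^j=\{x\in H^j:xV^{D-j}=0\}.$$
Dimensions of annihilators of this kind are used in [S1].

**Claim.** *A basis of $N$ is given by the $z_K$ such that $K\in\Gamma^+$ meets every member of $\mathcal T$.*

Since $A^i\subset V^i$, Lemma 4(3) gives $N\subset A$. Suppose $K$ meets every $L\in\mathcal T$. By Step 2, $z_K$ kills each such $y_L$, so $z_KV^{D-|K|}\subset A^D=0$.

Conversely, let $x=\sum c_Kz_K\in N^j$, and let $K$ be disjoint from some $L\in\mathcal T$. The element $z_{\Omega\setminus(K\cup L)}\,y_L\in V^{D-j}$ equals $\pm y_{\Omega\setminus K}$ modulo $A$. Its product with $x$ is $\pm c_Ky_\Omega$, so $c_K=0$. This proves the claim.

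Let $\Gamma_0$ be the family of subsets of $\Omega$ that are disjoint from some member of $\mathcal T$. Then $\Gamma_0\subset\Gamma$ and $\dim N=|\Gamma^+|-|\Gamma_0|$. Consequently
$$|\Gamma_0|=\tfrac12(\dim H+\dim R)-\dim N\tag{6}$$
is determined by $H$.

### Step 4. The algebra $H$ determines $\mathcal T$

Replacing an element of $L\in\mathcal T$ by $n$ gives a long set. Hence
$$|K\cap L|\le1\qquad(K\in\Gamma^+,\ L\in\mathcal T).\tag{7}$$
Taking $K=\Omega\setminus L'$ shows that any two members $L,L'$ of $\mathcal T$ share at least two elements. Also, $\mathcal T$ is closed under increasing an element within $[n-1]$.

Suppose $\mathcal T\neq\emptyset$. If all its members contain $a$ and $b$, then
$$\mathcal T=\{\{i,a,b\}:i\in P\},\qquad P=\{n-2-p,\dots,n-3\},$$
for some $p\ge1$. Otherwise $\mathcal T$ contains $\{n-4,n-3,b\}$, and hence also $\{n-4,a,b\}$ and $\{n-3,a,b\}$. A triple sharing two elements with each of these three lies in $C=\{n-4,n-3,a,b\}$.

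We obtain the following list, which corresponds to the "types" of [S1]. The last column is used in Step 5.

| $\mathcal T$ | size of $\Gamma_0$ | $\mathcal S$ |
|---|---|---|
| empty | $0$ | not used |
| the triples $\{i,a,b\}$, $i\in P$ | $2^{n-2}(1-2^{-p})$ | $\{P,\{a\},\{b\}\}$ |
| the three triples in $C$ containing $b$ | $2^{n-2}$ | $\{\{b\}\}$ |
| all four triples in $C$ | $5\cdot2^{n-4}$ | $\emptyset$ |

The sizes are pairwise distinct, including for different $p$. By (6), $H$ determines $\mathcal T$.

If $\mathcal T=\emptyset$, then $N=A=\Bbbk[\Gamma^+]$ and $N/R=\Bbbk[\Gamma]$, and Lemma 1 finishes the proof.

### Step 5. Decomposing $N$

Let $\mathcal T\ne\emptyset$. Put $U=\bigcup_{L\in\mathcal T}L$ and $Q=\Omega\setminus U$. The set $Q$ is an initial segment of $\Omega$. By (7), a set $K\in\Gamma^+$ meets every member of $\mathcal T$ if and only if $K\cap U\in\mathcal S$. For $S\in\mathcal S$, define shifted complexes on $Q$ by
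$$\Gamma^+_S=\{K\subset Q:K\cup S\in\Gamma^+\},\qquad\Gamma_S=\{K\subset Q:K\cup S\in\Gamma\}.$$
Then
$$\Gamma^+=\Gamma_0\cup\{K\cup S:S\in\mathcal S,\ K\in\Gamma_S^+\},$$
and likewise for $\Gamma$. It remains to recover the complexes $\Gamma_S^+$ and $\Gamma_S$.

By Step 3,
$$N=\bigoplus_{S\in\mathcal S}N_S,\qquad N_S=\operatorname{span}\{z_Kz_S:K\in\Gamma^+_S\}.$$
Regard $N$ as a graded module over the tensor algebra of $V$. The classes $y_L$ act as zero by Step 2. The classes $z_j$ with $j\in U$ act as zero because $z_j^2=0$ and no member of $\mathcal S$ properly contains another. The classes $z_j$ with $j\in Q$ preserve each $N_S$.

Thus each non-zero $N_S$ is a cyclic graded module, generated in degree $|S|$. It is indecomposable, since $N_S/VN_S$ has dimension one. The quotient of the tensor algebra by the annihilator of $N_S$ is the graded algebra $\Bbbk[\Gamma_S^+]$.

An isomorphism of cohomology algebras identifies the spaces $V$ and the modules $N$. By the Krull–Schmidt theorem for finite-dimensional graded modules, it yields a matching of the non-zero summands $N_S$ that preserves generator degrees and annihilators. By Lemma 1, $H$ therefore determines, for each $s$, the multiset of non-empty families $\Gamma_S^+$ with $|S|=s$. Since $\mathcal S$ is known, so is the number of empty ones.

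Distinct members of $\mathcal S$ have the same size only if they are singletons. For singletons we have $\Gamma^+_{\{i\}}\supset\Gamma^+_{\{j\}}$ whenever $i<j$. So the multisets determine each individual $\Gamma_S^+$.

The same argument applied to $N/R$ determines each $\Gamma_S$. This proves (d)$\Rightarrow$(a) in Case I. ∎

## 6. Integer coefficients

If $d$ is even, Proposition 3 shows that the Betti numbers of $E$ do not depend on the field. So $H^*(E;\mathbb Z)$ is torsion-free. It therefore determines the ring $H^*(E;\mathbb Z_2)$, and §5 applies.

Now let $d$ be odd, so that torsion may occur. Let $\varphi:H\to H'$ be a graded isomorphism of the integral cohomology rings. Primes denote objects attached to $\ell'$. The map $\varphi$ takes $A=\bigoplus_jH^{jm}$ to $A'$ and $R$ to $R'$.

By Proposition 3(4), $A/2A=\mathbb Z_2[\Gamma^+]$. Hence $\Gamma^+=\Gamma'^+$ by Lemma 1. The Euler characteristic then gives $|\Gamma|=|\Gamma'|$. Put $\Delta=\{K\in\Gamma:0\notin K\}$. We know that $|\Delta|=|\Delta'|$ and must show that $\Delta=\Delta'$. We may assume that these families are non-empty, that is, that $\{n\}$ is short for both vectors.

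Whether $\{a,b\}$ is short can be read from $\Gamma^+$. If it is not short, then $\Delta$ consists either of all subsets of $[n-3]$ or of all its proper subsets. The same holds for $\Delta'$, so equality of sizes gives $\Delta=\Delta'$. Assume from now on that $\{a,b\}$ is short.

Write
$$t=\varphi^{-1}(z_0')=cz_0+\sum_{j\in S}c_jz_j,$$
where $S\subset[n-1]$ consists of vertices of $\Gamma^+$ and all $c_j$ are non-zero.

**Claim.** *The integer $c$ is odd.*

Suppose that $c$ is even. The ring $A/z_0A$ is free abelian on the $z_K$ with $K\in\Gamma^+$ and $0\notin K$. In this ring, $t^2=0$ reads $2\sum_{i<j}c_ic_jz_iz_j=0$. So no two elements of $S$ form a member of $\Gamma^+$. It follows that the reduction $\bar t\in\mathbb Z_2[\Gamma^+]$ kills every $z_j$ with $j\in S$.

Multiplication by $z'_0$ on $A'/2A'$ has kernel equal to its image. The same is therefore true of $\bar t$ on $A/2A$. So $\bar t\neq0$, and $z_j=\bar t$ for every $j\in S$. Thus $S=\{j\}$ is a singleton and $c_j$ is odd. Equality of the kernel and image of $z_j$ also gives
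$$K\cup j\in\Gamma^+\quad\text{for all }K\in\Gamma^+.\tag{8}$$

In $A$ we now have $0=t^2=2c_j(c+c_j)z_0z_j$, and the coefficient is non-zero. By Proposition 3(4), the basis element $z_0z_j$ of $\Lambda/I$ must occur in one of the relations $2z_0\sigma_1(L)$. So $j$ lies in a long triple $L\subset[n-1]$. Applying (8) to $K=\Omega\setminus L$ shows that the pair $L\setminus j$ is not short. This contradicts the shortness of $\{a,b\}$ and proves the claim.

Put $\bar A=A/(2A+R\cap A)$. By Lemma 4(1), $\bar A$ is a quotient of $\mathbb Z_2[\Gamma]$. By Lemma 4(1) and (2),
$$R\cap A+z_0A=\operatorname{span}\{z_K:K\notin\Gamma\}+z_0A,$$
so $\bar A/(z_0)=\mathbb Z_2[\Delta]$. Applying this to $\ell'$ gives $\bar A/(t)\cong\mathbb Z_2[\Delta']$.

Since $c$ is odd, $\bar A/(t)$ is generated by $z_1,\dots,z_{n-1}$. It is therefore a graded quotient of $\mathbb Z_2[\Delta]$. The dimensions agree, so $\mathbb Z_2[\Delta]\cong\mathbb Z_2[\Delta']$. Lemma 1, with indices lowered by one, gives $\Delta=\Delta'$. ∎

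## 7. Sharpness

Let $d$ be odd, $n\ge4$, and let $\Bbbk$ be a field of characteristic $\ne2$.

If $\ell$ is generic, then $0$ is a regular value of the proper map $\Phi$. So $\Phi$ is a trivial fibration near $0$, and $E_d(\eta,\ell)\cong S^m\times E_d(\ell)$ for small $\eta>0$.

The space $E_d(1,1,1)$ is the unit tangent bundle of $S^m$. The Euler number of $S^m$ is $2$, so this space has the $\Bbbk$-cohomology of $S^{2m-1}$. By [FF, §6, Example 1], $E_d(1,1,1,2)\cong S^{2m-1}\times S^m$.

For suitably small $\eta_i$, the generic vectors
$$(\eta_1,\dots,\eta_{n-3},1,1,1)\qquad\text{and}\qquad(\eta_1,\dots,\eta_{n-4},1,1,1,2)$$
therefore both give the cohomology algebra of $S^{2m-1}\times(S^m)^{n-3}$. They are not equivalent: the long pairs of the first have no common element, while all long pairs of the second contain $n$. This completes the proof of Theorem A. ∎

## 8. Proof of Theorem B

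The "if" direction follows from §2. For $d=2$ the converse follows from the Corollary, and for $d=3$ it is [FHS1, Theorem 3]. So let $d\ge4$. All cohomology in this section has coefficients in $\mathbb Z_2$. We use the following published result.

> **[FHS1, Theorem 2].** Let $n\neq4$ and let $\ell,\ell'$ be generic and ordered. If $E_2(\ell)/O(2)$ and $E_2(\ell')/O(2)$ have isomorphic graded mod 2 cohomology rings, then $\ell$ and $\ell'$ lie in the same chamber.

The *rank* of a polygon is the dimension of the span of its sides. For generic $\ell$ it is at least 2. The polygons of rank 2 form a subspace of $M_d(\ell)$ homeomorphic to $E_2(\ell)/O(2)$. We show that local cohomology singles out this subspace.

Put $Y(r,p)=(\mathbb R^r)^p/SO(r)$ and $e(r)=r(r+1)/2$. The space $Y(r,p)$ is the open cone on one of Kendall's shape spaces, whose homology is studied in [KBCL]. We prove directly the part we need.

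**Lemma 5.** *Let $p\ge r\ge1$. Then $H_c^j(Y(r,p))=0$ for $j<e(r)$. If $p>r\ge2$, then $H_c^{e(r)}(Y(r,p))\ne0$.*

*Proof.* We have $Y(1,p)=\mathbb R^p$. The cone of positive semidefinite $r\times r$ matrices is homeomorphic to a closed half-space of dimension $e(r)$. The Gram matrix and the sign of the determinant identify $Y(r,r)$ with the double of this cone. So $Y(r,r)\cong\mathbb R^{e(r)}$.

Let $p>r\ge2$. The tuples whose first vector is zero form a closed copy of $Y(r,p-1)$. Rotating the first vector onto the positive first axis identifies the complement with $\mathbb R^p\times Y(r-1,p-1)$. This gives an exact sequence
$$H_c^{j-p}(Y(r-1,p-1))\to H^j_c(Y(r,p))\to H_c^j(Y(r,p-1))\to H_c^{j+1-p}(Y(r-1,p-1)).$$
Since $e(r)-r=e(r-1)$, the vanishing statement follows by induction on $p$.

For $j=e(r)$ and $p\ge r+2$, the last group vanishes, so the middle map is onto. It therefore suffices to prove non-vanishing for $Y=Y(r,r+1)$.

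The Gram matrix maps $Y$ onto the boundary $Z$ of the cone of positive semidefinite $(r+1)\times(r+1)$ matrices, and $Z\cong\mathbb R^{e(r)+r}$. This map is a homeomorphism over the closed set $Z'$ of matrices of rank less than $r$. We regard $Z'$ as a subset of both $Y$ and $Z$.

A point of $Z\setminus Z'$ is an $r$-plane in $\mathbb R^{r+1}$ together with a positive definite form on it. A point of $Y\setminus Z'$ is the same data together with an orientation of the plane. Taking logarithms of the forms identifies these spaces with vector bundles of rank $e(r)$ over $\mathbb RP^r$ and $S^r$ respectively. Since $r\ge2$, we obtain
$$H_c^{e(r)+1}(Z\setminus Z')\cong H^1(\mathbb RP^r)\ne0,\qquad H_c^{e(r)+1}(Y\setminus Z')\cong H^1(S^r)=0,\qquad H_c^{e(r)+1}(Z)=0.$$
The exact sequences of $(Y,Z')$ and $(Z,Z')$ now give surjections
$$H_c^{e(r)}(Y)\twoheadrightarrow H_c^{e(r)}(Z')\twoheadrightarrow H_c^{e(r)+1}(Z\setminus Z')\neq0.$$
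This proves the lemma. ∎

Let $M=M_d(\ell)$, and let $x=[u]\in M$ have rank $k$. Put $r=d-k$. The stabiliser of $u$ is $SO(r)$. As representations of this group, with trivial action on the first summands,
$$T_uW=\mathbb R^{n(k-1)}\oplus(\mathbb R^r)^n,\qquad \mathbb R^d=\mathbb R^k\oplus\mathbb R^r,\qquad T_u(SO(d)u)=\mathbb R^{k(k-1)/2}\oplus(\mathbb R^r)^k.$$
The map $d\Phi:T_uW\to\mathbb R^d$ is onto. By the slice theorem, $x$ has a neighbourhood homeomorphic to
$$\mathbb R^{s(k)}\times Y(d-k,\,n-1-k),\qquad s(k)=(n-1)k-n-\tfrac12k(k-1),$$
with $x$ at the origin. For $k=d$ the second factor is a point. This local model also appears in [S2, §3].

The neighbourhood is an open cone with vertex $x$, so
$$H^j(M,M\setminus x)\cong H_c^{j-s(k)}\big(Y(d-k,n-1-k)\big).$$
Put $g(k)=s(k)+e(d-k)$. By Lemma 5, this group vanishes for $j<g(k)$. It is non-zero when $k=2$ and $j=g(2)$, because $n-3>d-2\ge2$. Finally,
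$$g(k+1)-g(k)=(n-1-k)-(d-k)=n-1-d>0.$$
Therefore
$$\{x\in M:H^{g(2)}(M,M\setminus x)\ne0\}=\{x\in M:\operatorname{rank}x=2\}\cong E_2(\ell)/O(2).$$

The number $g(2)$ depends only on $n$ and $d$. So any homeomorphism $M_d(\ell)\to M_d(\ell')$ restricts to a homeomorphism $E_2(\ell)/O(2)\to E_2(\ell')/O(2)$. Since $n\ge6$, the quoted theorem gives $\ell\sim\ell'$. ∎

## References

[FF] M. Farber, V. Fromm, *The topology of spaces of polygons*, Trans. Amer. Math. Soc. 365 (2013), 3097–3114; arXiv:1105.0613.

[FHS1] M. Farber, J.-C. Hausmann, D. Schütz, *On the conjecture of Kevin Walker*, J. Topol. Anal. 1 (2009), 65–86; arXiv:0708.2995.

[FHS2] M. Farber, J.-C. Hausmann, D. Schütz, *The Walker conjecture for chains in $\mathbb R^d$*, Math. Proc. Cambridge Philos. Soc. 151 (2011); arXiv:0903.0472.

[FS] M. Farber, D. Schütz, *Homology of planar polygon spaces*, Geom. Dedicata 125 (2007), 75–92.

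[Fr] V. Fromm, *The Topology of Spaces of Polygons*, doctoral thesis, Durham University, 2011.

[G] J. Gubeladze, *The isomorphism problem for commutative monoid rings*, J. Pure Appl. Algebra 129 (1998), 35–65.

[HR] J.-C. Hausmann, E. Rodriguez, *The space of clouds in Euclidean space*, Experiment. Math. 13 (2004), 31–47.

[KBCL] D. G. Kendall, D. Barden, T. K. Carne, H. Le, *Shape and Shape Theory*, Wiley, 1999.

[S1] D. Schütz, *The isomorphism problem for planar polygon spaces*, J. Topol. 3 (2010), 713–742; arXiv:0906.4499.

[S2] D. Schütz, *Intersection homology of linkage spaces*, arXiv:1306.4594.

[S3] D. Schütz, *Intersection homology of linkage spaces in odd dimensional Euclidean space*, arXiv:1407.4993.

Section and theorem numbers refer to the arXiv versions where these are listed.
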